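# Approximate Equivalence of Top-Down Tree Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Top-down tree transducers define functions from trees to trees, and may copy, delete and reorder parts of their input. Their equivalence problem has been known to be decidable since 1980. We consider its quantitative version, in which the distance between two transducers is the supremum, over all inputs, of the tree edit distance between their outputs. We prove that this distance is computable for deterministic top-down tree transducers with regular look-ahead, with no restriction on copying. In particular, it is decidable whether it is finite. The result extends to all functional top-down and bottom-up tree transducers. It generalises the computability of the Levenshtein distance between rational word functions.

## 1 Introduction

Top-down tree transducers, introduced by Rounds [19] and Thatcher [21], are a basic model of syntax-directed translation. They process a tree from the root to the leaves, and may process the same subtree several times in different states. For example, the rules

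$$q(a(x))\to f(q(x),q(x)),\qquad p(a(x))\to q(x),\qquad q(e)\to f(e,e),\qquad p(e)\to e$$

give $p(a^ne)=t_n$ and $q(a^ne)=t_{n+1}$, where $t_n$ is the full binary tree of height $n$. With regular look-ahead [7], the deterministic model captures every function defined by a non-deterministic top-down or bottom-up transducer [8].

**Equivalence.** Ésik [9] proved that equivalence of deterministic top-down transducers is decidable, and this remains true with look-ahead; see the survey [16]. The classical argument shows that the outputs of equivalent transducers on a partial input coincide up to a bounded delay.

**Approximate equivalence.** Inequivalent transducers may still be almost the same. The trees $f(t_{n+1},t_n)$ and $f(t_n,t_{n+1})$ differ at exponentially many addresses, but one deletion and one insertion turn the first into the second. The standard measure here is the *tree edit distance* [20]. Two transducers are *close* if the distance between their outputs is bounded independently of the input.

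For words, Aiswarya, Manuel and Sunny [1] showed that the edit distance between functional transducers is computable. For the Levenshtein distance, closeness amounts to conjugacy of the outputs of synchronised loops. Mathew and Sunny [18] extended computability to finite-valued word transducers. To our knowledge, the problem was open for tree transducers, even without copying.

Two difficulties arise. First, an edit can regroup exponentially large subtrees, so it is unclear which copy of a subtree should be compared with which. Second, it is not enough to compare bracketed encodings. On input $w_1\cdots w_n$, let one transducer build a spine of $n$ ternary nodes, the $i$th having the leaf $w_i$ on both sides. Let another put $w_{i-1}$ on the left instead, with $w_0$ fixed. The encodings are at bounded Levenshtein distance. Yet on alternating inputs the first tree has $n$ spine nodes with equal side leaves and the second has at most one, so the trees are far apart.

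**Contributions.** We prove that the tree edit distance between two deterministic top-down tree transducers with regular look-ahead is computable (Theorem 6). The main step is to compute a number that bounds the distance whenever it is finite. We first show that the recursive calls of close transducers fall into corresponding groups of computably bounded size. This lets a single transducer produce both outputs in step. We then bound the shift needed to align the outputs along a loop of that transducer.

**Other related works.** Dartois, Héam, Jecker and Vescovo [5] study the Hamming distance between word transducers. Filiot, Jecker, Madnani and Sunny [10] study approximate determinisation. In Lemma 14 we use their technique of repeating a sequence of loops until one copy escapes all edits. For trees, edit distances have been studied between regular languages [4, 13]. Winter [22] compares tree transducers by the origins of their output nodes, while requiring equal outputs. The relation between tree edit distance and bracketed encodings is analysed in [2].

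Our groups of calls are a variant of Livshits's balanced pairs for substitutions [14, 17]. We bound them using the rank of morphisms, as in the work of Ehrenfeucht and Rozenberg [6], and by pumping a factor of stable rank, as in Jacob's iteration theorem [12]. We also use the linear hull of Bell and Smertnig [3] and the computation of invariants of affine programs [11].

## 2 Preliminaries

**Words.** Morphisms act on the right and are composed from left to right. The *rank* of a morphism of free monoids is the least size of an alphabet through whose free monoid it factors. We use two classical facts [6, 15].

* *Defect theorem.* A non-injective morphism on $r$ letters has rank less than $r$.
* *Fine and Wilf's theorem.* If a word of length at least $|x|+|y|$ is a prefix of a power of $x$ and of a power of $y$, then $xy=yx$. The same holds for suffixes.

**Trees.** Input and output trees are ordered and labelled over finite ranked alphabets. We identify an output tree with its bracketed encoding, in which each node contributes an opening and a closing *tag* carrying its label. Thus $|t|$ is twice the number of nodes of $t$.

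The *height* $\mathrm{ht}(x)$ of a word is its number of opening tags minus its number of closing tags. The height at a position is that of the prefix ending there. Since ranks are bounded, the number of positions of height at most $H$ in a tree is bounded in terms of $H$.

**Tree transducers.** A deterministic top-down tree transducer with regular look-ahead, or simply a *transducer*, has a finite set $Q$ of states, an initial state, and a congruence of finite index on input trees. We call the classes of the congruence *sorts*. For each state $q$, input symbol $\sigma$ and tuple of sorts of its arguments, there is at most one rule

$$q(\sigma(x_1,\dots,x_r))\to\zeta .$$

Here $\zeta$ is an output tree whose leaves may be *calls* $p(x_i)$. We write $q(t)$ for the output of state $q$ on input $t$. The domain of each state is effectively regular [7].

We also use tree-to-word transducers, whose right-hand sides are words of letters and calls. The following fact is standard: one guesses the states of a word automaton around each call and applies a subset construction.

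**Proposition 1.** *Given a possibly non-deterministic top-down tree-to-word transducer with regular look-ahead and a regular word language, the set of inputs having an output in that language is effectively regular.*

**Distances between trees and tree functions.** The tree edit distance $d$ is the least number of node insertions, deletions and relabellings that turn one tree into another. The children of a deleted node take its place, and intermediate results may be arbitrary forests.

A *mapping* between two trees is a partial bijection between their nodes that preserves the order of all their tags. Its *cost* is the number of unmatched nodes plus the number of matched pairs with different labels. The nodes so counted, and their tags, are *edited*.

**Proposition 2 ([20]).** *The distance between two trees is the least cost of a mapping between them.*

A mapping of cost at most $k$ moves each matched tag by at most $2k$ positions. For transducers with the same domain we set

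$$d(\mathcal T_1,\mathcal T_2)=\sup_t\, d(\mathcal T_1(t),\mathcal T_2(t)).$$

If the domains differ, the distance is $\infty$.

Equality of domains is decidable. We can then merge the two transducers, make their domain a union of sorts, and complete the rules arbitrarily. It therefore suffices to consider one transducer with total states, two states $q_1,q_2$ and a sort $c_0$, and to compute

$$\sup_{t\in c_0} d(q_1(t),q_2(t)).$$

The sorts may be refined freely. We call the two outputs *track 1* and *track 2*, and say that the tracks are *close* if this supremum is finite. A constant is *computable* if it is produced by an algorithm that halts whether or not the tracks are close.

## 3 Balanced pieces

In this section we group the calls of the two tracks according to the lengths of their outputs, and derive necessary conditions for closeness.

Let $\mathrm{sz}(t)=(|q(t)|)_{q\in Q}$. For fixed sorts of the arguments, $\mathrm{sz}(\sigma(t_1,\dots,t_r))$ is an affine function of $\mathrm{sz}(t_1),\dots,\mathrm{sz}(t_r)$.

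Finite unions of affine subspaces of $\mathbb Q^Q$ are the closed sets of a Noetherian topology, the affine version of the one in [3]. Its irreducible closed sets are the affine subspaces. Affine maps are continuous, and products of dense sets are dense. The *hull* of a set of trees is the closure of its image under $\mathrm{sz}$. We call the set *irreducible* if its hull is a single affine subspace.

**Lemma 3.** *Every finite congruence refining the sorts can be effectively refined into one whose classes are irreducible, with computable hulls. In particular, the hulls of the original classes are computable.*

*Proof.* We first show that such a refinement exists. Consider the pairs $(c,Y)$, where $c$ is a class and $Y$ is a component of its hull. A symbol maps a product of components into some component. Choosing one in each case defines a deterministic automaton on these pairs. It leaves irreducible classes unchanged, and splits the others into classes whose affine spans have smaller dimension. Iterating therefore gives the refinement.

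To find one, we enumerate all finite refinements and test each as follows. By saturation, compute a finite set $\mathcal F_0$ of trees that contains the constants and affinely spans every class. Let $\mathcal F_{j+1}$ consist of the trees obtained from a tree of $\mathcal F_j$ by repeatedly applying a symbol whose other arguments lie in $\mathcal F_j$.

For fixed $j$, the size vectors of the trees of $\mathcal F_j$ in a given class are generated by an affine program, that is, a non-deterministic program with finite control, finitely many rational variables and affine assignments. The Zariski closure of the set of values at a location of such a program is computable [11]. The set is dense in an affine subspace, in our sense, exactly when an irreducible component of this closure spans that subspace. So we can test whether $\mathcal F_{|Q|}$ is dense in the span of every class. Success proves irreducibility, and the converse follows from the next claim.

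*Claim. Suppose all classes are irreducible. Let $F$ be an affine map of rank $\rho$ on the hull $X$ of a class $c$. Then the values of $F$ on $c\cap\mathcal F_\rho$ are dense in $F(X)$.*

Varying the subtree at a node $\nu$ within its class turns $F$ into an affine map, whose rank we call the rank of $\nu$. Ranks do not increase downwards, and changes at incomparable nodes add up. All replacements below preserve classes. We use induction on $\rho$, the case $\rho=0$ being trivial.

Let $\rho=1$. We need infinitely many values on $\mathcal F_1$. If a path has $m$ nodes of rank 1 hanging off it, replacing the hanging subtrees by trees of $\mathcal F_0$ gives at least $m+1$ values. So suppose $m$ is bounded. Then the nodes of rank 1 in any tree lie on at most $b$ paths, for some constant $b$. Every value of $F$ is thus attained on a tree made of at most $b$ paths with trees of $\mathcal F_0$ hanging off them. For $s,s'\in\mathcal F_0$, the identity

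$$F(C[t,t'])=F(C[t,s'])+F(C[s,t'])-F(C[s,s'])$$

reduces the number of paths. If $F$ had finitely many values on $\mathcal F_1$, it would therefore have finitely many on $c$, contradicting irreducibility.

Let $\rho\ge2$. Suppose some tree has incomparable nodes $\nu$ of rank $\rho$ and $\nu'$ of positive rank. Put trees of $\mathcal F_0$ off the paths to these nodes. By the case of rank 1, varying $\nu'$ over $\mathcal F_1$ gives values whose closure contains a line. By induction, varying $\nu$ over $\mathcal F_{\rho-1}$ gives values that are dense modulo the direction of that line. Varying both gives a dense set, attained in $\mathcal F_\rho$.

Otherwise, in every tree $t$ the nodes of rank $\rho$ form a path. The children of its last node have smaller rank, and all other nodes hanging off it have rank 0. Replace the latter by trees of $\mathcal F_0$ and vary the former over $\mathcal F_{\rho-1}$. By induction, the closure of the resulting values contains $F(t)$. As $t$ is arbitrary, the claim follows. ∎

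From now on every sort $c$ is irreducible, with hull $X_c$. A set of trees that is dense in a subspace $X$ contains a *generic sequence*: one along which every integer affine form that is non-constant on $X$ tends to infinity in absolute value. To obtain it, enumerate the forms and let the $n$th tree avoid the finitely many hyperplanes on which one of the first $n$ forms has an integer value in $[-n,n]$.

**Weights.** A word $u$ of states defines a linear form, the sum of the lengths of their outputs. Let $W_c$ be the space of linear forms modulo those that are constant on $X_c$. The *weight* of $u$ is its class in $W_c$. A state is *large* at $c$ if its weight is non-zero, and *small* otherwise. A generic sequence shows that every non-empty word of large states has non-zero weight.

A *step* consists of an input symbol, the sorts of its arguments, and one chosen argument. It maps each large state to the word of large states that it calls on the chosen argument. Small states call only small states, and a step induces a linear map between the spaces of weights. A *path* is a sequence of compatible steps, and we use the same name for the morphism it induces.

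Let $C$ be a context with root sort $c_0$, hole sort $c$, and path $\alpha$ from the root to the hole. We view $q_j(C[t])$ as a word of tags and large calls on $t$. Its calls spell $q_j\alpha$. Nodes outside these calls are *explicit*. This includes the outputs of small calls, whose lengths do not depend on $t$. For a word $U$ of tags and calls, $U(t)$ denotes its value on $t$.

**Definition 4 (Pieces and frames).** A pair of words of large states is *balanced* if the two words have the same weight. Since non-empty words have non-zero weight, a balanced pair factors uniquely into minimal non-empty balanced pairs, its *pieces*. The *frame* of a piece of $(q_1\alpha,q_2\alpha)$ is the pair $(U,V)$ of factors of the two tracks that run from its first call to its last.

In the example of the introduction, $q$ has twice the weight of $p$. The pair $(qp,pq)$ is a piece. After one step it becomes $(qqq,qqq)$, which has three pieces.

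**Lemma 5.** *Suppose the tracks are at distance at most $k$. There are a constant $K$ and, for each sort, a generic sequence $(s_n)$ such that the following hold for every context $C$, with path $\alpha$.*

1. *For almost all $n$ and every mapping of cost at most $k$ between the outputs on $C[s_n]$, an explicit node matched into a call has at most $K$ explicit descendants. Moreover, at most $K$ explicit nodes are matched into any one call.*
2. *The pair $(q_1\alpha,q_2\alpha)$ is balanced, and consecutive calls within a frame are separated by at most $K$ tags.*
3. *For every frame $(U,V)$ and every $t$ of the sort of the hole, the factors $U(t)$ and $V(t)$ start within $K$ positions of each other, and end within $K$ positions of each other.*

*Proof.* Fix a sort. By diagonal extraction, choose a generic sequence on which small states have constant outputs and which has two further properties.

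* For each state $q$, address $a$ and integer affine form $\ell$, the statement "$q(s_n)$ has a subtree at $a$ of length within $2k$ of $\ell(\mathrm{sz}(s_n))$" is eventually true or eventually false. In the first case, call $\ell$ *admissible* for $(q,a)$.
* For all $q,H,j$, the distance from the $j$th position of height at most $H$ in $q(s_n)$ to either end is eventually undefined, is eventually constant, or tends to infinity.

(1) Two forms admissible for $(q,a)$ differ on the whole sort by a constant of absolute value at most $4k$. So the admissible forms for addresses of depth at most $k$ have bounded values at $s_1$.

Let an explicit node $y$ be matched to a node $x$ in a call. The highest matched ancestor of $x$ within that call, possibly $x$ itself, has depth at most $k$ there. Its partner $y'$ is $y$ or an ancestor of $y$, and so is explicit. The length of the subtree at $y'$ is an affine form, which is admissible if $n$ is large. Its value at $s_1$ bounds the number of explicit nodes below $y'$. Each call gives rise to boundedly many nodes $y'$. This proves (1), with some constant $K_1$.

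(2) The output lengths differ by at most $2k$, so the pair is balanced. Consider consecutive calls in a frame, say on track 1. The calls up to the first of them have a weight different from that of every prefix of $q_2\alpha$. For large $n$, the tags between the two calls therefore lie opposite a single call of track 2, more than $2k$ positions from its ends. By (1) there are at most $2K_1+2k$ such tags.

(3) The difference between the starting positions is a constant $\delta$, independent of $t$. Say $V$ starts $\delta>2k$ positions before $U$, and let $p$ be its first call. Consider a node of $p(s_n)$ that is open throughout the positions $\delta-2k,\dots,\delta+2k$ of that call. If it is matched, its partner is an explicit ancestor of the first call of $U$. So there are at most $K_1+k$ such nodes, and position $\delta$ of $p(s_n)$ has height at most $K_1+5k$ for almost all $n$. By the second property of the sequence, $\delta$ lies in a finite set independent of $C$. The argument for the ends is symmetric. ∎

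## 4 Computing the distance between tree transducers

We prove the following.

**Theorem 6.** *The tree edit distance between two deterministic top-down tree transducers with regular look-ahead is computable. In particular, closeness is decidable.*

The constant of Lemma 5 depends on the unknown distance, so we must replace it by computable bounds. In Section 4.1 we bound the number of calls in a piece (Proposition 11). In Section 4.2 we use the frames as states of a transducer that produces both tracks, which decides whether the distance is at most a given $k$ (Lemma 13). In Section 4.3 we bound the shifts needed along its loops (Lemma 14). This gives a computable bound on the distance whenever it is finite (Proposition 15).

### 4.1 Bounding the pieces

Along a finite path, some large calls have no descendant at the end. We discard them as follows. A *type* is a pair $(c,A)$, where $A$ is a set of states that are large at $c$. It is *full* if $A$ contains them all. A step from $c$ to $c'$ leads from $(c,A)$ to $(c',A')$ if $A$ is exactly the set of large states whose image contains a letter of $A'$. Erasing the other letters gives a non-erasing morphism $A^*\to A'^*$.

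Every finite path has a unique annotation by types that ends in a full type. In this subsection all paths are annotated, and we use only types from which a full type is reachable.

Weights and pieces at $(c,A)$ are taken in the quotient $W_{c,A}$ of $W_c$ by the states outside $A$. Steps induce linear maps between these spaces. A non-empty word over $A$ still has non-zero weight, because it has a non-empty image at a full type.

In the derivation of a letter along a path, a *branching* is a step that replaces the current ancestor of that letter by at least two letters. The *$M$-profile* of a path $\varphi$ is the set of triples $(q,p,\min(j,M))$ such that some occurrence of $p$ in $q\varphi$ is derived with $j$ branchings. The profile of a concatenation is determined by the profiles of its factors.

**Definition 7 (Stable path).** Let $\psi_1,\psi_2,\psi_3$ be non-empty loops at a type $(c,A)$, and let $\psi=\psi_1\psi_2\psi_3$. A path $w\psi$ is *stable* if the following hold.

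* **(S1)** The maps induced by the $\psi_i$ on $W_{c,A}$ have a common kernel $N$, which meets their images trivially.
* **(S2)** The $\psi_i$ have the same $M$-profile, and it is idempotent. Here $M$ is the least positive integer exceeding the length of every word of $A^*$ that has the weight of a letter modulo $N$.
* **(S3)** The path $\psi$ ends with $w$. For every morphism $\pi:A^*\to A^*$ that maps letters to words of length less than $M$, the morphisms $w\pi$ and $w\psi\pi$ have the same rank.

By (S1), every non-empty product of the $\psi_i$ has kernel $N$. Non-empty words have non-zero weight modulo $N$, so $M$ exists by Dickson's lemma. It is computable by integer programming. Stability is therefore decidable.

**Lemma 8.** *There is a computable $n_0$ such that every path of length $n_0$ has a stable factor.*

*Proof.* By König's lemma and decidability, it suffices to treat infinite paths. By compactness we may assume the path is uniformly recurrent.

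Choose a factor $w'$ whose linear map has least rank. Its kernel $N$ determines $M$. Among the factors $w$ such that $ww'$ is a factor, choose one that minimises the sum of the ranks of $w\pi$ over the morphisms $\pi$ in (S3). Mark the boundary between $w$ and $w'$ in infinitely many disjoint occurrences of $ww'$. Ramsey's theorem gives four marks that delimit loops $\psi_1,\psi_2,\psi_3$ satisfying (S2).

The factors $\psi_i$ and $\psi_iw'$ begin with $w'$, so by minimality they have kernel $N$. This gives (S1). The path $w\psi$ ends with $w$ and is followed by $w'$. Extending on the left cannot increase a rank, so the choice of $w$ gives (S3). ∎

Fix a stable path. Call a letter $q$ *fixed* if $(q,q,0)$ belongs to the common profile, that is, if every $\psi_i$ maps $q$ to $q$.

**Lemma 9.** *Let $\varphi$ be a non-empty product of the $\psi_i$, and consider an occurrence of $p$ in $q\varphi$. If it is derived with fewer than $M$ branchings, or if the words $q\varphi^n$ have bounded length, then $p$ is fixed.*

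*Proof.* All powers of $\varphi$ have the same profile. In both cases, for large $n$, some occurrence of $p$ in $q\varphi^n$ is therefore derived without any branching during one of the $n$ rounds. That round has the form $r\varphi=r'$. By idempotence $r\varphi^2=r'$. So $r'$ is fixed, and $p=r'$. ∎

**Lemma 10.** *Suppose the tracks are close. Let $w\psi$ be stable, and let $\alpha$ be a path from $c_0$ that ends with $w$. Every piece after $\alpha\psi_1\psi_2$ either consists of fixed letters, or is contained in the image under $\psi_2$ of a pair with at most $M$ letters in total.*

*Proof.* Consider the infinite path $\alpha\psi^\omega$, with one fixed tree of each sort used for the arguments off the path. *Level $n$* is the moment after $\alpha\psi^n$. A *tile* is an occurrence of a letter in the image of $q_1$ or $q_2$ at some moment.

Let $W_\infty$ be the direct limit of the spaces of weights along the path. The *interval* of a tile is the pair of weights, in $W_\infty$, of the prefixes that end just before and just after it. An explicit node with a tile below it has an interval in the same way. Distinct boundaries between tiles on one track have distinct weights.

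Identify the tiles and nodes of track $j$ that have equal intervals. This gives a finitely branching tree $S_j$, in which every inner node has at least two children, and these split its interval. A node is *growing* if it has infinitely many descendants. Let $P_j$ be $S_j$ with the proper descendants of non-growing nodes removed. Label each node by its weight, the difference between its endpoints.

A *cover* of such a tree is a finite antichain of growing nodes that meets every infinite branch. A growing node is *shared* if its interval occurs in both $P_1$ and $P_2$ with the same weighted subtree.

**Almost all growing nodes are shared.** Let $k$ bound the distance. A growing node of $S_1$ is represented by an explicit node $x$ with at least two children that contain tiles. Take finitely many such nodes. Go to a level at which each has more than $K$ explicit descendants, fill the hole with a late term of the generic sequence, and take a mapping of cost at most $k$.

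With at most $2k$ exceptions, $x$ is matched to a node $y$, and all children of $x$ and of $y$ are matched. These children then correspond in order. By Lemma 5(1), $y$ is explicit. Corresponding children start and end within $2k$ positions of each other, so by genericity their endpoints have equal weights. Thus $x$ has a *twin* in $S_2$: a node with the same interval, whose children have the same intervals as those of $x$.

Since the finite set was arbitrary, all but finitely many growing nodes of $S_1$ have twins, and likewise for $S_2$. If a growing node and all its growing descendants have twins, then its twin is growing. So, with finitely many exceptions, a growing node of either tree is growing in both and has the same children in both. Every growing node that is neither an exception nor above one in either tree is shared.

**Canonical covers.** Call a letter $q$ growing if the words $q\psi^n$ have unbounded length. Let $P^n(q)$ be the weighted tree that a tile $q$ at level $n$ generates. An *$n$-cover* is a cover at each of whose nodes the subtree is isomorphic to some $P^n(p)$.

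Consider an $n$-cover of $P^n(q)$. Its nodes, together with the leaves not below them, split the interval of the root. By Lemma 9, each leaf has the weight of a non-empty word of fixed letters, and this weight is the same at all levels. We obtain a word with the weight of $q$ modulo $N$. So the cover has fewer than $M$ nodes, all at depth less than $M$.

Taking the lower nodes of two $n$-covers gives an $n$-cover. Hence every tree that has an $n$-cover has a unique lowest one.

Choose one letter for each isomorphism class of the trees $P^0(p)$. For a growing letter $q$, let $q\pi$ be the word of chosen letters along the lowest $0$-cover of $P^0(q)$. For any other letter, let $q\pi$ be empty. Then $|q\pi|<M$. By periodicity, $q\pi$ also spells the lowest $n$-cover of $P^n(q)$. Moreover,

$$\psi\pi=\pi\psi\pi, \tag{1}$$

because on a growing letter $q$ both sides spell the lowest $1$-cover of $P^0(q)$, and both erase the other letters.

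Let $u_j=q_j\alpha$. The word $u_j\psi^n\pi$ spells the lowest $n$-cover of $P_j$. By Lemma 9, the growing tiles of level $n$ have depth at least $n$, so for large $n$ they are all shared. The lowest $n$-covers of $P_1$ and $P_2$ then coincide. In particular,

$$u_1\psi^n\pi=u_2\psi^n\pi\quad\text{for all large } n. \tag{2}$$

**The covers already coincide at level 0.** Write $\psi=vw$, and factor $w\pi=\beta\gamma$ through an alphabet of least size $r$. Let $\kappa=\gamma v\beta$, an endomorphism on this alphabet. By (1),

$$w\psi^n\pi=w\pi(\psi\pi)^n=\beta\kappa^n\gamma .$$

By (S3), $\beta\kappa\gamma$ has rank $r$. The defect theorem shows that $\kappa$ and $\gamma$ are injective. Since $u_1$ and $u_2$ are images under $w$, equation (2) gives $u_1\pi=u_2\pi$.

So the $i$th nodes of the two lowest $0$-covers carry isomorphic subtrees, for every $i$. They therefore lie above the same nodes of the common lowest $n$-cover. The position of those nodes within a subtree is determined by its isomorphism class. Hence the two $i$th nodes have the same interval, and are shared.

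**The pieces.** Consider the moment after $\alpha\psi_1$. By Lemma 9, every growing tile has undergone at least $M$ branchings since level 0. It lies below the lowest $0$-cover, and so is shared.

The growing tiles of each track form a cover. Each is therefore comparable with a growing tile of the other track. The higher of the two is a single tile on one track. On the other track, its interval is made up of consecutive tiles. These have the weight of a letter modulo $N$, so there are fewer than $M$ of them.

The endpoints of this pair agree modulo $N$, and hence agree in $W_{c,A}$ after $\psi_2$. The image of the pair under $\psi_2$ is thus a union of pieces. This accounts for every piece that contains a descendant of a growing tile. The other pieces consist of fixed letters, by Lemma 9 applied to $\psi_2\psi_3\psi_1$, which has the same profile as $\psi_2$. ∎

**Proposition 11.** *There is a computable $B$ such that, if the tracks are close, every piece has at most $B$ calls.*

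*Proof.* Take a piece $e$ at some sort, and a shortest path that produces it at the corresponding full type. If the path has length less than $n_0$, the size of $e$ is computably bounded.

Otherwise its last $n_0$ steps contain a stable factor $w\psi_1\psi_2\psi_3$. The piece $e$ descends from a unique piece $e'$ after $\psi_1\psi_2$. If $e'$ consisted of fixed letters, deleting $\psi_3$ would give a shorter path producing $e$. So Lemma 10 bounds $e'$, and at most $n_0$ steps remain. Take the maximum over the finitely many stable paths of length at most $n_0$. ∎

### 4.2 A joint transducer

We return to paths without annotations. Let $\equiv_0$ be a finite congruence that determines the sort of a tree and the outputs of its small states. It is computable by Proposition 1.

An *interleaving* of two words writes them over disjoint copies of the alphabet. Its *imbalance* is the absolute difference between their lengths.

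**Proposition 12.** *There is an algorithm that either correctly reports that the tracks are not close, or constructs a number $\Delta$ and a deterministic tree-to-word transducer $\mathcal J$ with look-ahead $\equiv_0$ such that:*

1. *the states of $\mathcal J$ are $(q_1,q_2)$ and frames, and a state $(U,V)$ outputs on $t$ an interleaving of $U(t)$ and $V(t)$;*
2. *every prefix of every output of $(q_1,q_2)$ has imbalance at most $\Delta$.*

*Proof.* We describe checks that succeed whenever the tracks are close. If one fails, the algorithm reports that they are not.

Start from $(q_1,q_2)$, checking that its two states have the same weight. Given a state $(U,V)$, an input symbol and the $\equiv_0$-classes of its arguments, apply the rules and replace small calls by their values. For each variable, factor its calls into pieces.

A large call on another variable cannot lie inside one of the resulting frames. Otherwise we could make its output arbitrarily long, contradicting Lemma 5(2). Frames on different variables also occur in the same order on both tracks. Otherwise we could make all their factors longer than $2K$, contradicting Lemma 5(3). So the result has the form

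$$\bigl(a_0\,U_1(x_{i_1})\,a_1\cdots U_m(x_{i_m})\,a_m,\quad b_0\,V_1(x_{i_1})\,b_1\cdots V_m(x_{i_m})\,b_m\bigr),$$

where the $a_j,b_j$ are words of tags. The rule of $\mathcal J$ outputs $a_0$ and $b_0$, calls $(U_1,V_1)$ on $x_{i_1}$, and so on.

To make the exploration terminate, we bound the length of frames. Take two consecutive calls of a frame, and follow their ancestors from the step at which they separate. These always lie in a common piece. At each moment, record the sort, this piece, and the places of the two ancestors in it. By Proposition 11 there is a computable bound on the number of records.

Each step adds a computably bounded number of tags between the two ancestors. If a record were repeated with a tag added in between, iterating that part of the path would contradict Lemma 5(2). So frames have computably bounded length, and the algorithm stops if this bound is exceeded.

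Finally, $|U(t)|-|V(t)|$ is constant for each state. The difference between the starting positions of the two factors of a frame is therefore a sum of constants along a path in the finite graph of states and look-ahead classes. By Lemma 5(3), every reachable cycle must have sum zero. We check this, and then compute $\Delta$. ∎

For the rest of the section we assume that $\mathcal J$ has been constructed.

**Lemma 13.** *Given $k$, it is decidable whether the tracks are at distance at most $k$.*

*Proof.* Make $\mathcal J$ non-deterministic. Whenever a rule creates an output node, it may mark the node as deleted or relabelled, and it writes the mark on both tags. Tags stored in a state keep their marks.

A finite automaton with a buffer of length $\Delta+2k$ checks that at most $k$ nodes are marked and that the tracks are equal after the marked edits. By Propositions 1 and 2, the inputs whose outputs are at distance at most $k$ form an effectively regular set. Test whether it contains $c_0$. ∎

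### 4.3 Bounding the shifts

A run of $\mathcal J$ is a tree of *occurrences* of states. Each occurrence produces one factor on each track. The *zone* between an occurrence and a descendant consists of what the first produces and the second does not. It has a left *side* and a right *side*, each a pair of factors.

A factor of track 1 and a factor of track 2 *agree with shift $s$ and drop $\eta$* if the following holds. Whenever the $i$th tag of track 1 lies in the first factor and the $(i+s)$th tag of track 2 lies in the second, the tags are equal, and the height on track 1 minus the height on track 2 is $\eta$.

An occurrence is *$L$-good* if its factors agree with a shift of absolute value at most $L$. A zone is *$L$-good* if both its sides do, with the same drop. Equal drops ensure that opening and closing tags are matched consistently. Every occurrence or zone contained in an $L$-good one is $L$-good.

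**Lags.** Let $x,y$ be words of equal length, and let $\mu$ be a word. The pair $(x,y)$ has *lag* $\mu$ if $x$ is a prefix of $\mu y$, and *lag* $\mu^{-1}$ if $y$ is a prefix of $\mu x$. We regard lags as elements of the free group, with $\mathrm{ht}(\mu^{-1})=-\mathrm{ht}(\mu)$.

We read right sides backwards, exchanging opening and closing tags, so that both sides are read from the outside in. Suppose the sides of a zone with top state $(U,V)$ have lags $\lambda$ and $\lambda'$ of length at most $L$, and

$$\mathrm{ht}(\lambda)-\mathrm{ht}(\lambda')=\mathrm{ht}(U)-\mathrm{ht}(V). \tag{3}$$

Equation (3) says that the two drops are equal, so the zone is $(L+\Delta)$-good.

**A finer look-ahead.** For an affine subspace $X$, consider the forms $|q(t)|$, and the forms $|U'(t)|-|V'(t)|$ where $U',V'$ are prefixes of the components of a state of $\mathcal J$. Let $\ell(X)$ be the largest absolute value of those that are constant on $X$.

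Given $\equiv_j$, let $L_j$ be the maximum of $\ell(X)+2\Delta$ over the components $X$ of the hulls of its classes. Fix deterministic automata that check, for each lag of length at most $L_j$, whether an interleaved left or right side has that lag. They exist because prefixes of a side have imbalance at most $2\Delta$. Let $\equiv_{j+1}$ be a finite refinement of $\equiv_j$ that determines:

* all outputs $q(t)$ of length at most $L_j$;
* the transformation that the output of each state of $\mathcal J$ on $t$ induces on these automata.

These congruences are computable by Proposition 1 and Lemma 3. Let $\equiv$ be $\equiv_{|Q|+1}$.

For a tree $\tau$, let $m_j$ be the largest dimension of a component containing $\mathrm{sz}(\tau)$ in the hull of its $\equiv_j$-class. These numbers do not increase, so $m_j=m_{j+1}$ for some $j\le|Q|$. This gives the following property.

$(*)$ For every $\tau$ there are $j\le|Q|$ and a subspace $X\ni\mathrm{sz}(\tau)$ that is a component of the hulls of both its $\equiv_j$-class and its $\equiv_{j+1}$-class. In particular $\ell(X)+2\Delta\le L_j$, and the $\equiv_{j+1}$-class of $\tau$ contains a sequence that is generic in $X$.

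**Loops.** A *loop* of $\mathcal J$ is an input context whose root and hole have the same $\equiv$-class, together with a branch of the run that leads from a state at the root to the same state at the hole. Its *signature* consists of:

* this class and this state;
* the relation $R$ that links each state at the root to the states it calls at the hole;
* for each side of the branch, the set $D$ of states called at the hole on that side.

Signatures of loops at a given class and state form a finite semigroup.

On each side of a loop, the two factors have equal length, since cycles have sum zero. The two factors on track 1, read from the outside in, have the same height $h$, which does not depend on the tree in the hole.

If one of the four factors is non-empty, then $h>0$, and so all four are non-empty. Indeed, let $(U,V)$ be the state of the loop. Iterating the loop gives arbitrarily many positions in a word $U(t)$ whose heights form an arithmetic progression of difference $h$. But heights in $U(t)$ are bounded below, and each is attained boundedly often.

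**Lemma 14.** *There is a computable $L$ with the following property. Suppose the tracks are close, and two consecutive zones of a run are loops $\omega_1,\omega_2$ with the same idempotent signature. Then the zone $\omega_1$ is $L$-good.*

*Proof.* Write the input as $C\omega_1\omega_2\tau$, and take $j$ and $X$ from $(*)$. Let $(U,V)$ be the state of the loops, and let $\Omega$ be the set of all loops with their signature. It is a regular set of marked contexts, closed under concatenation. We may assume that $\omega_1$ produces output. Fix a loop $\omega_0\in\Omega$ that produces output.

Call a side *persistent* if some state in $DR$ contains a call whose length is non-constant on $X$, and *transient* otherwise. Suppose a loop of $\Omega$ is followed by another, and then by a tree that is $\equiv_{j+1}$-equivalent to $\tau$. The factors of the first loop on a transient side do not depend on that tree, because the remaining calls have outputs of length at most $L_j$.

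A *block* is a loop in $\omega_0\Omega$. On a transient side, a block $b$ followed by $\omega_0$ therefore produces a well-defined pair $(x_b,y_b)$. Let $z=\omega_0\omega_0$. For each transient side, choose a block $b$ with $x_bx_z\ne x_zx_b$ if one exists, and call it a *witness*. Commuting with $x_z$ means being a power of its primitive root, so Proposition 1 lets us decide whether a witness exists and find one.

The choices of $\omega_0$ and of the witnesses depend only on the signature, $j$ and $X$. There are finitely many cases, and all can be computed.

**An unedited stretch.** Let $k$ bound the distance. Let $b_1=\omega_0\omega_1\omega_2$, and let $b_2,\dots,b_m$ be the witnesses. Take $n>2k+\Delta+2|U|$, and consider the input

$$C\,Z^{4k+1}\,\omega_0\,\tau',\qquad\text{where } Z=z^{3n}\,b_1\,z^{3n}\cdots b_m\,z^{3n}$$

and $\tau'\equiv_{j+1}\tau$ is a sufficiently late term of a sequence generic in $X$.

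A mapping of cost at most $k$ has at most $4k$ edited tags, so some copy of $Z$ contains none. Discard the first and last $n$ blocks of that copy. On what remains, each side agrees with a constant shift of absolute value at most $2k$.

The drops on the two sides are equal. Indeed, the left factor of $z^n$ on track 1 leaves at least $n$ nodes open. At most $|U|$ of them close within the lower occurrence, and at most $|U|$ close outside the upper one. So some matched node has one tag on each side.

At each remaining boundary between blocks, the tags by which one track is ahead of the other give a lag on each side. These lags have length at most $2k+\Delta$ and satisfy (3). On each side, their length and sign are the same at all boundaries.

**Persistent sides.** On a persistent side, the stretch contains the output on $\tau'$ of a state $(G,H)$ that has a call of non-constant length on $X$. Place $G(\tau')$ at position $0$ and $H(\tau')$ at position $s$, as the mapping aligns them. They coincide on their overlap, and $|s|\le2k+\Delta$.

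Take a longest call of the state, say in $G$. Its length is as large as we wish. Neither of its ends lies strictly inside a call of $H$. Such a call cannot contain it, by maximality. Nor can the two calls cross, because a non-empty proper prefix of a tree has positive height and a non-empty proper suffix has negative height.

Use the left end of the call if $s\le0$, and its right end if $s>0$. Either this end lies between two symbols of $H$ or at an end of $H$, or it lies beyond $H(\tau')$. In the first case, $s=|G'(\tau')|-|H'(\tau')|$ for some prefixes $G',H'$, and by genericity this form is constant on $X$. In the second case, $0<s<|G(\tau')|-|H(\tau')|$. In both cases $|s|\le\ell(X)$. So the lags on a persistent side have length at most $L_j$.

**Transient sides.** Suppose the lags on a transient side are words; inverses of words are symmetric. At a boundary followed by $z^n$, the lag is a prefix of $x_z^n$. At a boundary preceded by $z^n$, it is a suffix of $y_z^n$. Both descriptions apply in the middle of $z^{3n}$, so all boundaries have the same lag $\lambda$. Hence

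$$x_b\lambda=\lambda y_b\qquad\text{for } b\in\{z,b_1,\dots,b_m\}. \tag{4}$$

For $b=z$, this gives $\lambda=x_z^{\,i}\,u$, where $i\in\mathbb Z$ and $u$ is a prefix of $x_z$. Since $\mathrm{ht}(x_z)\ge1$, a computable bound on $|\mathrm{ht}(\lambda)|$ gives a computable bound on the length of $\lambda$.

If the side has a witness $b$, then by (4) either $\lambda$ is a prefix of powers of both $x_z$ and $x_b$, or $\lambda^{-1}$ is a suffix of such powers. By Fine and Wilf's theorem, $\lambda$ has length less than $|x_z|+|x_b|$.

**Both lags can be made short.** If some side is persistent or has a witness, its lag is computably bounded. By (3), so is the height of the other lag. The two previous paragraphs then bound its length.

Otherwise both sides are transient, and on each side every $x_b$ commutes with $x_z$. On each side, replace $\lambda$ by $x_z^{\,i}\lambda$, with the same $i\in\mathbb Z$ for both. The result is again a word or the inverse of a word, and (4) still holds. So does (3), since $x_z$ has the same height on both sides. Choose $i$ so that the left lag has height in $[0,\mathrm{ht}(x_z))$. Both lags are now computably bounded.

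**Returning to the original input.** The block $b_1$ has computably bounded lags satisfying (3). Its part $\omega_1$ inherits lags of the same lengths, which also satisfy (3).

In the test input, $\omega_1\omega_2$ is followed by a tree that is $\equiv_{j+1}$-equivalent to $\tau$. Replace this tree by $\tau$. A transient side of $\omega_1$ is unchanged. A persistent side keeps its lag, because that lag has length at most $L_j$ and $\equiv_{j+1}$ determines whether the side has it. So $\omega_1$ is $L$-good in the original run, for a computable $L$. ∎

**Proposition 15.** *There is a computable $k^*$ such that, if the tracks are close, their distance is at most $k^*$.*

*Proof.* In this proof, "bounded" means bounded by a computable constant and "good" means $L$-good. By Ramsey's theorem and Lemma 14, there is a computable $n_1$ such that any $n_1$ consecutive zones along a branch include a good one.

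The occurrences that are not good form a subtree closed under ancestors. A zone with such an occurrence hanging off its branch is not good. So each branch of this subtree has fewer than $n_1$ branching nodes, and the subtree consists of boundedly many non-branching paths.

Cut each such path greedily into maximal good zones, possibly empty, separated by single occurrences. Each of these zones together with the following separator is not good, so there are boundedly many separators. The two tracks are thus partitioned, in the same order, into boundedly many good occurrences, sides of good zones, and leftover tags.

Match the tags in each good part according to its shift. This preserves order and labels, and leaves a bounded number $m$ of tags unmatched. Keep a node of track 1 if its two tags are matched to the two tags of one node. The kept nodes define a mapping. We bound the number of nodes whose tags are both matched but which are not kept.

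* If both tags lie in one matched factor, the node is kept.
* Suppose the tags belong to different good zones or occurrences. Then exactly one of them lies in the output of some occurrence $(U,V)$ that delimits a part. That tag is a symbol of $U$ itself. So there are boundedly many such nodes.
* Suppose the tags lie on opposite sides of one good zone. Since the drops are equal, their images belong to nodes of equal depth. These are the same node unless the height on track 2 falls below that depth between the two matched factors. The words between these factors on the two tracks are equal up to $m$ deletions. Their minimum heights, corrected by the drop, thus differ by at most $m$. The nodes in question are nested, so at most the $m$ deepest are lost.

Track 1 therefore has boundedly many unmatched nodes. So does track 2, since the lengths of the tracks differ by at most $\Delta$. ∎

*Proof of Theorem 6.* Apply the reduction of Section 2 and Lemma 3, and treat each sort of the domain in turn. Run the algorithm of Proposition 12. If it reports that the tracks are not close, the distance is infinite. Otherwise compute $k^*$ and apply Lemma 13 for $k=0,\dots,k^*$. The least successful $k$ is the distance on that sort. If there is none, the distance is infinite by Proposition 15. Return the maximum over the sorts. ∎

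## 5 Other classes of tree transductions

Every partial function defined by a non-deterministic top-down or bottom-up tree transducer, or by a composition of them, is effectively defined by a deterministic top-down transducer with regular look-ahead [8]. This gives the following.

**Corollary 16.** *The tree edit distance between two functions given by compositions of top-down or bottom-up tree transducers is computable.*

On monadic trees with a fixed end marker, the tree edit distance is the Levenshtein distance. So Corollary 16 includes the computability of the Levenshtein distance between rational functions [1].

A *tree bimorphism* defines the relation $\{(g(t),h(t))\mid t\in\mathcal L\}$, where $\mathcal L$ is a regular tree language and $g,h$ are tree homomorphisms, which may copy and delete. The restrictions of $g$ and $h$ to $\mathcal L$ are transducers in our sense.

**Corollary 17.** *Given a tree bimorphism, the supremum of the tree edit distance over the pairs of its relation is computable.*

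## 6 Future works

We have shown that the tree edit distance between deterministic top-down tree transducers with regular look-ahead is computable. The proof gives no useful complexity bound, since Lemmas 3 and 8 rely on exhaustive searches. The complexity of closeness remains open.

The argument uses the bounded rank of the outputs, both in Lemma 5 and to show that a productive loop has positive height. It therefore does not cover transducers that concatenate unranked forests. It also does not cover macro tree transducers or finite-valued tree transducers.

Finally, we have compared two given transducers. One may also ask whether a given transducer is close to some member of a smaller class, such as the linear transducers or those without look-ahead.
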